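\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\textbf{On Lax pairs and pseudopotentials of a third-order complex nonlinear wave equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
We find all Lax pairs and all systems of pseudopotentials, of any finite size and any differential order, for the third-order complex wave equation of M\"{u}ller-Hoissen and for its reduction that fails the Painlev\'{e} test. Every Lax pair of the reduction is built from three conservation laws and commuting constant matrices, and the Lax pairs of the equation itself have a similar form. This proves the conjecture of Sakovich [arXiv:2205.09538] that the equation has no good Lax pair. We also prove that the reduction has no higher symmetries and no multi-soliton solutions, and we give explicit solutions of it.
\end{abstract}

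\section{Introduction}

M\"{u}ller-Hoissen \cite{MH22} proposed the nonlinear wave equation
\begin{equation}
\left( \frac{f_{xt}}{f} \right)_t + 2 \left( |f|^2 \right)_x = 0 \label{e1}
\end{equation}
for a complex function $f$ of real variables $x$ and $t$. In terms of the real and imaginary parts $u$ and $w$ of $f_{xt}/f$, it reads
\begin{equation}
f_{xt} = (u + \mathrm{i} w) f , \qquad u_t + 2 \left( |f|^2 \right)_x = 0 , \qquad w_t = 0 . \label{e2}
\end{equation}
Sakovich \cite{S22} observed that a change of $x$ turns a nonvanishing $w(x)$ into $1$, which leads to the two reductions
\begin{equation}
f_{xt} = (u + \mathrm{i} k) f , \qquad u_t + 2 \left( |f|^2 \right)_x = 0 , \qquad k = 0, 1 . \label{e3}
\end{equation}
The case $k=0$ has a Lax pair and multi-soliton solutions \cite{MH22}. In contrast, both \eqref{e1} and the case $k=1$ fail the Painlev\'{e} test \cite{S22}.

The link between this test and the existence of Lax pairs is empirical, however. It was therefore only conjectured in \cite{S22} that \eqref{e1} has no good Lax pair and that the case $k=1$ has no multi-soliton solutions, and the problem of finding any explicit solution with $k=1$ was posed there. The revised version of \cite{MH22} describes the non-integrability of \eqref{e1} as most likely. Travelling waves of \eqref{e1} were considered recently in Appendix~A of \cite{N26}, where it is remarked that no nonzero exact one is known outside the integrable case. Can \eqref{e1} have a Lax pair which is hard to see because its matrices are large, or contain high derivatives or nonlocal variables?

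We answer this question by finding all coverings of finite rank \cite{KV89}. This class contains all matrix Lax pairs, all pseudopotentials of Wahlquist and Estabrook \cite{WE75}, and their analogues of higher order. The closest results known to us concern evolution equations: Igonin \cite{I06} developed a classification of coverings of arbitrary order, and Igonin and Manno \cite{IM20} proved the non-integrability of some scalar fifth-order equations by studying their Lax pairs of arbitrary order. We start from the characteristic element of Marvan \cite{M93} and Sakovich \cite{S95}.

In Section~\ref{s2}, we derive determining equations for characteristic elements and symmetries. In Section~\ref{s3}, we obtain the obstruction which separates $k \ne 0$ from $k=0$. In Section~\ref{s4}, we solve the determining equations in an arbitrary covering. In Section~\ref{s5}, we deduce our main results, the normal forms \eqref{main1} and \eqref{main2} of all coverings of the reduction and of the original equation. Section~\ref{s6} deals with solutions, and Section~\ref{s7} collects the conclusions.

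\section{Coverings} \label{s2}

From now on, $k$ is a nonzero real constant. Let $a_1, a_2, e$ be the standard basis of $\mathbb{R}^3$. We identify the plane orthogonal to $e$ with $\mathbb{C}$, so that $e \times {}$ acts on this plane as multiplication by $\mathrm{i}$. For the vectors $v = 2 \mathrm{i} f$ and $s = 2 f_x + u e$, the system \eqref{e3} becomes
\begin{equation}
v_x = e \times s , \qquad s_t = v \times s + k v , \qquad e \cdot v = 0 . \label{sys}
\end{equation}
(At $k=0$, this is the known vector form of the coupled dispersionless equations, cf.\ \cite{KK02}.)

Let $D_x$ and $D_t$ be the total derivatives. Independent jet variables of \eqref{sys} are $x$, $t$ and the components of $v_l = D_t^l v$ and $s_m = D_x^m s$, $l, m \ge 0$. The vector $D_x v_l = e \times D_t^l s$ depends only on $s$ and $v_0, \dotsc , v_{l-1}$, whereas
\begin{equation}
D_t s_m = v \times s_m + k \delta_{m0} v + \sum_{l=1}^{m} \binom{m}{l} (e \times s_{l-1}) \times s_{m-l} + k \, e \times s_{m-1} , \label{sm}
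\end{equation}
with $s_{-1} = 0$. In Sections~\ref{s2}--\ref{s5}, all considerations are local, and every function is smooth and depends on finitely many variables.

A \emph{covering} of rank $r < \infty$ is a system
\begin{equation}
y_x = A , \qquad y_t = B , \qquad y \in \mathbb{R}^r , \label{cov}
\end{equation}
where $A$ and $B$ depend on $y$ and the jet variables, which is compatible by virtue of \eqref{sys}. This means that $D_x$ and $D_t$, extended to $y$ by \eqref{cov}, commute. Coverings are equivalent if they are related by an invertible change of $y$, which may depend on the jet variables. A Lax pair, at each value of its spectral parameter, is a covering linear in $y$. Complex $y$ are included by doubling $r$. We call a vector field \emph{vertical} if it has only $y$-components, and we let other vector fields act on vertical ones by commutators.

The partial derivatives have natural \emph{lifts} to a covering. We put $\nabla_{v_l} = \partial_{v_l}$ and $\nabla_{s_l} = \partial_{s_l}$ for all sufficiently large $l$, and define the remaining lifts by
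\begin{equation}
\nabla_{v_{l-1}} = [ \nabla_{v_l} , D_t ] , \qquad \nabla_{s_{l-1}} = [ \nabla_{s_l} , D_x ] , \qquad l \ge 1 . \label{lift}
\end{equation}
For large $l$ these relations are identities. The lifts do not depend on the choice of the coordinates $y$, and each lift differs from the corresponding partial derivative by a vertical field. Hence, with $\zeta$ and $\theta$ running over the components of all $v_l$ and $s_m$, we have
\begin{equation}
[ \nabla_\zeta , D_x ] = \sum_\theta \partial_\zeta (D_x \theta) \nabla_\theta + \Theta_x (\zeta) , \quad
[ \nabla_\zeta , D_t ] = \sum_\theta \partial_\zeta (D_t \theta) \nabla_\theta + \Theta_t (\zeta) , \label{theta}
\end{equation}
where the fields $\Theta$ are vertical and only finitely many of them are nonzero. The Jacobi identity for $\nabla_\zeta$, $D_x$, $D_t$ gives
\begin{equation}
D_t \Theta_x (\zeta) + \sum_\theta \partial_\zeta (D_t \theta) \Theta_x (\theta) = D_x \Theta_t (\zeta) + \sum_\theta \partial_\zeta (D_x \theta) \Theta_t (\theta) . \label{jac}
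\end{equation}
By \eqref{lift}, $\Theta_t (v_l) = 0$ and $\Theta_x (s_l) = 0$ for $l \ge 1$. For $\zeta = v_l$ and $\zeta = s_l$ with $l \ge 1$, the identity \eqref{jac} reads $\Theta_x (v_{l-1}) = - D_t \Theta_x (v_l)$ and $\Theta_t (s_{l-1}) = - D_x \Theta_t (s_l)$. By downward induction, all $\Theta_x (v_l)$ and $\Theta_t (s_l)$ vanish. Only
\begin{equation}
C = \Theta_x (s) , \qquad \Phi = \Theta_t (v)
\end{equation}
remain. We regard them as vectors whose components are vertical fields, with $e \cdot \Phi = 0$, and call $C$ the \emph{characteristic element} of the covering.

For a tensor $X$ over $\mathbb{R}^3$, let $a \times X$ denote its infinitesimal rotation about the vector $a$. This is zero for scalars, and it is the commutator with the matrix $a \times {}$ for matrices. We put
\begin{equation}
L X = D_t X - v \times X ,
\end{equation}
so that $L$ obeys the Leibniz rule, $L s = k v$, and $L D_x X = D_x L X + (e \times s) \times X$. For $\zeta = s$ and $\zeta = v$, the identity \eqref{jac} gives $L C = \Phi \times e$ and $D_x \Phi \times e = (s \times C + k C) \times e$. Therefore $C$ satisfies the \emph{determining equations}
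\begin{equation}
e \cdot L C = 0 , \qquad D_x L C = e \times ( C \times s + \epsilon k C ) \label{det}
\end{equation}
with $\epsilon = -1$. The second of them can also be written as
\begin{equation}
L D_x C = (e \times C) \times s + \epsilon k \, e \times C . \label{det2}
\end{equation}

It will suffice to solve \eqref{det} for ordinary vector functions $C$, provided that we do so in every covering. Indeed, let us add to \eqref{cov} the equations $\eta_x = - (\partial_y A)^T \eta$ and $\eta_t = - (\partial_y B)^T \eta$, and replace a vertical field $Z \cdot \partial_y$ by the function $Z \cdot \eta$. Then commutators with $D_x$, $D_t$ and the lifts turn into derivatives along the corresponding fields of the enlarged covering.

The case $\epsilon = 1$ of \eqref{det} describes symmetries. Let functions $\delta v \perp e$ and $\delta s$ on a covering satisfy the linearized system
\begin{equation}
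D_x \delta v = e \times \delta s , \qquad L \delta s = \delta v \times s + k \, \delta v . \label{lin}
\end{equation}
Then we can add a variable $\gamma$ with $\gamma_x = e \cdot \delta s$ and $\gamma_t = - v \cdot \delta v$. The vector $C = \delta v \times e + \gamma e$ satisfies $e \times C = \delta v$, $D_x C = \delta s$ and $e \cdot L C = 0$, and \eqref{lin} gives \eqref{det2} with $\epsilon = 1$.

We define the $v$-\emph{order} of a function $h$ as the largest $l$ such that $\nabla_{v_l} h \not\equiv 0$, and as $-1$ if there is no such $l$. The $s$-\emph{order} is defined similarly. By \eqref{theta}, $D_x$ does not raise the $v$-order, and it raises the $s$-order by at most one. If $h$ has $s$-order at most $n$, where $n \ge 0$, then $\nabla_{s_{n+1}} D_x h = \nabla_{s_n} h$, so a nonnegative $s$-order is raised by exactly one. The same holds for $D_t$, with $v$ and $s$ exchanged. We denote by $\mathcal{A}$ the ring of functions of $s$-order $-1$, and by $\mathcal{I}$ the ring of functions annihilated by $D_t$. Elements of $\mathcal{I}$ have $v$-order $-1$. For $c \in \mathcal{I}$, we write $c' = D_x c \in \mathcal{I}$.

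Finally, we need to know when the lifts commute. If $l \ge 1$ and $\nabla_{v_l}$ commutes with all $\nabla_{s_m}$, then commutation with $D_t$ shows that $\nabla_{v_{l-1}}$ does too. Hence $[ \nabla_{v_l} , \nabla_{s_m} ] = 0$ always. Suppose next that the characteristic element has $s$-order at most $0$, and that $m$ is the largest value of $i+j$ for which $[ \nabla_{s_i} , \nabla_{s_j} ] \ne 0$. Commuting the zero field $[ \nabla_{s_i} , \nabla_{s_{m+1-i}} ]$ with $D_x$, we get
\begin{equation}
[ \nabla_{s_{i-1}} , \nabla_{s_{m+1-i}} ] + [ \nabla_{s_i} , \nabla_{s_{m-i}} ] = 0 , \qquad 1 \le i \le m .
\end{equation}
For $i=0$, the first term is replaced by $[ [ \nabla_s , D_x ] , \nabla_{s_{m+1}} ]$, which is zero by \eqref{theta}. So all commutators with $i+j = m$ vanish, which is a contradiction. Thus, the lifts $\nabla_{s_m}$ commute with each other if the characteristic element has $s$-order at most $0$. The same argument with $D_t$ shows that the lifts $\nabla_{v_l}$ commute with each other if $\Phi = 0$.

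\section{An obstruction} \label{s3}

At $k=0$, the second equation of \eqref{sys} moves $s$ by rotations. At $k \ne 0$, it moves $s$ by screw motions, whose commutators generate translations as well. We will show that this is incompatible with the presence of a rotating tensor in a covering of finite rank. The device of commuting the coefficient fields of a total derivative is familiar from \cite{WE75} and from the theory of characteristic Lie algebras \cite{LSS82}.

Let $X^0, X^1, \dotsc$ be tensor functions of one type on a covering of rank $r$. Suppose that their $s$-orders have a common bound $n \ge 0$ and that
\begin{equation}
L X^{j+1} = \Lambda X^j + g^j + \Gamma s , \label{seq}
\end{equation}
where $\Lambda$ is a constant linear map, and the entries of the tensors $g^j$ and of the linear map $\Gamma$ lie in $\mathcal{I}$.

If $X^{j+1}$ has $v$-order $l \ge 0$, then $X^j$ has $v$-order at least $l+1$. Therefore, for all large $j$, the functions $X^j_m = D_x^m X^j$ have $v$-order $-1$. They satisfy
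\begin{gather}
D_t X^j_m = v \times X^j_m + \sum_{l=1}^{m} \binom{m}{l} (e \times s_{l-1}) \times X^j_{m-l} \notag \\
\qquad + \Lambda X^{j-1}_m + D_x^m \left( g^{j-1} + \Gamma s \right) . \label{xm}
\end{gather}
We introduce the vector fields
\begin{equation}
E_\mu = [ a_\mu \cdot \nabla_v , D_t ] , \quad \mu = 1, 2 , \qquad T = D_t - (a_1 \cdot v) E_1 - (a_2 \cdot v) E_2 .
\end{equation}
All three annihilate $\mathcal{I}$. The fields $E_\mu$ annihilate $x$, $t$ and all $v_l$, and $T$ acts on these variables as $D_t$. For large $j$, we get from \eqref{sm} and \eqref{xm} that
\begin{equation}
E_\mu s_m = a_\mu \times s_m + k \delta_{m0} a_\mu , \qquad E_\mu X^j_m = a_\mu \times X^j_m , \label{E}
\end{equation}
while $T s_m$ and $T X^j_m$ are the right-hand sides of \eqref{sm} and \eqref{xm} without the terms containing $v$. Each application of $T$ lowers $j$ by at most one. So any given iterated commutator can be evaluated by these rules for all large $j$, uniformly in $m$.

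Let us construct, for all $i \ge 0$ and $a \in \mathbb{R}^3$, a vector field $P^i_a$ which annihilates $x$, $t$, all $v_l$ and $\mathcal{I}$, and satisfies
\begin{equation}
P^i_a s_m = \delta_{im} a , \qquad P^i_a X^j_m = 0 \label{P}
\end{equation}
for all $m$ and all large $j$. By \eqref{E},
\begin{equation}
[ E_1 , E_2 ] s = - e \times s - 2 k e , \qquad [ E_2 , [ E_1 , E_2 ] ] s = a_1 \times s + 3 k a_1 ,
\end{equation}
and the same formulas without the terms containing $k$ hold for $s_1, s_2, \dotsc$ and for $X^j_m$. Since $k \ne 0$, we can take
\begin{equation}
P^0_{a_1} = \frac{1}{2k} \bigl( [ E_2 , [ E_1 , E_2 ] ] - E_1 \bigr) ,
\end{equation}
and $P^0_{a_2}$ is obtained by exchanging the indices. Whenever $P^i_{a_2}$ is known, we take $P^i_e = [ P^i_{a_2} , E_1 ]$. The field $S = [ P^0_e , T ]$ satisfies
\begin{equation}
S s_m = (e \times s_{m-1}) \times e , \qquad S X^j_m = (D_x^m \Gamma) e ,
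\end{equation}
so we can take $P^{i+1}_{a_\mu} = [ P^i_{a_\mu} , S ]$. Extending linearly in $a$, we get all $P^i_a$. The fields $Q^i_a = [ P^i_a , T ]$ also annihilate $x$, $t$ and all $v_l$, and
\begin{equation}
Q^i_a X^j_m = \binom{m}{i+1} (e \times a) \times X^j_{m-i-1} + \binom{m}{i} \left( D_x^{m-i} \Gamma \right) a . \label{Q}
\end{equation}

Now we use the finiteness of $r$. Let $j$ be so large that \eqref{P} and \eqref{Q} hold for $i \le n+r+1$. Fix a point of the covering and a constant linear functional $\ell$ on tensors. The $y$-gradients of the $r+1$ functions $\ell (X^j_1) , \dotsc , \ell (X^j_{r+1})$ are linearly dependent at this point. Hence there is a combination with constant coefficients,
\begin{equation}
h = \ell (X^j_N) + \sum_{m=1}^{N-1} \lambda_m \ell (X^j_m) , \qquad 1 \le N \le r+1 ,
\end{equation}
such that $\partial_y h = 0$ at the point. There we have
\begin{equation}
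a \cdot \partial_{s_i} h = P^i_a h = a \cdot \nabla_{s_i} h .
\end{equation}
The middle expression vanishes for $i \le n+r+1$, and the last one vanishes for all greater $i$. So every vector field that annihilates $x$, $t$ and all $v_l$ must annihilate $h$ at the chosen point.

We apply this to three fields, keeping in mind that the point and $\ell$ are arbitrary. The field $Q^N_a$ gives $\ell (\Gamma a) = 0$, whence $\Gamma \equiv 0$. Then $Q^{N-1}_a$ gives $\ell ( (e \times a) \times X^j ) = 0$, so $X^j$ is invariant under rotations about $a_1$ and $a_2$, and therefore under all rotations. If $X^j$ had $s$-order $d \ge 0$, the field $\nabla_{s_{d+N}}$ would give $\nabla_{s_d} X^j \equiv 0$, which is a contradiction.

We have proved the following. \emph{The relations \eqref{seq} imply that $\Gamma = 0$ and that, for all large $j$, the tensor $X^j$ is rotation invariant and has entries in $\mathcal{A}$.} In particular, this applies to a constant sequence with $\Lambda = 0$. Therefore $\mathcal{I} \subset \mathcal{A}$, so that all lifts annihilate $\mathcal{I}$. Moreover, a matrix solution of $L X = 0$ is $c \, \mathrm{Id}$ with $c \in \mathcal{I}$, and a solution with three indices is totally antisymmetric.

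\section{Determining equations} \label{s4}

Let a vector function $C$ on some covering satisfy \eqref{det}, with $\epsilon = \pm 1$. After enlarging the covering, we may assume that it carries a function $\rho$ with
\begin{equation}
D_x \rho = e \cdot s , \qquad D_t \rho = - \tfrac{1}{2} |v|^2 .
\end{equation}
Both orders of $\rho$ are $-1$. We first determine how $C$ depends on $s$, then generate from $C$ a finite chain of vectors, and then integrate this chain.

Suppose that $C$ has $s$-order $n \ge 0$, and define matrices $M_i$ by $M_i a = (a \cdot \nabla_{s_i}) C$. By the second equation of \eqref{det}, $L C$ has $s$-order at most $n-1$. By \eqref{sm} and \eqref{theta}, $(a \cdot \nabla_{s_n}) L C = (L M_n) a$. So $L M_n = 0$, and $M_n = c \, \mathrm{Id}$ with $c \in \mathcal{I}$, $c \not\equiv 0$. If $n \ge 1$, we can compute $(a \cdot \nabla_{s_{n-1}}) L C$ in two ways, directly and as $(a \cdot \nabla_{s_n}) D_x L C$. This gives
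\begin{gather}
(L M_{n-1}) a + c \bigl( n (e \times s) \times a + (e \times a) \times s + k \, e \times a \bigr) \notag \\
\qquad = c \, e \times ( a \times s + \epsilon k a ) ,
\end{gather}
that is,
\begin{equation}
(L M_{n-1}) a = - (n+1) c \, (e \times s) \times a + (\epsilon - 1) k c \, e \times a .
\end{equation}
This is a relation \eqref{seq} with $\Gamma \ne 0$, which is impossible. Consequently, in all cases
\begin{equation}
C = c s + C^0 , \qquad c \in \mathcal{I} , \qquad C^0 \in \mathcal{A}^3 . \label{split}
\end{equation}
In particular, the characteristic element of every covering has $s$-order at most $0$. By Section~\ref{s2}, the lifts $\nabla_{s_m}$ always commute.

Substitution of \eqref{split} into \eqref{det2} gives the case $j=0$ of the relation
\begin{equation}
L D_x C^j = ( e \times C^j + b_j e ) \times s + G^j , \qquad C^j , G^j \in \mathcal{A}^3 , \quad b_j \in \mathcal{I} , \label{step}
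\end{equation}
where
\begin{equation}
b_0 = (\epsilon - 1) k c , \qquad G^0 = \epsilon k \, e \times C^0 - k c' v . \label{b0}
\end{equation}
Let us show that \eqref{step} reproduces itself. The vector $D_x C^j$ has $s$-order at most $0$, and so does the matrix $M$ defined by $M a = (a \cdot \nabla_s) D_x C^j$. Applying $\nabla_s$ to \eqref{step} once and twice, we get
\begin{equation}
(L M) a = ( e \times C^j + b_j e ) \times a , \qquad L \nabla_s M = 0 . \label{LM}
\end{equation}
The tensor $\nabla_s M$ is totally antisymmetric by Section~\ref{s3}. It is also symmetric in two indices, so it vanishes, and $M$ has entries in $\mathcal{A}$. The symmetric part of $M$ is annihilated by $L$, hence it equals $b_{j+1} \mathrm{Id}$ with $b_{j+1} \in \mathcal{I}$. We write the antisymmetric part as $a \mapsto C^{j+1} \times a$. Then
\begin{equation}
D_x C^j = C^{j+1} \times s + b_{j+1} s + K^j , \qquad C^{j+1} , K^j \in \mathcal{A}^3 , \label{K}
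\end{equation}
and \eqref{LM} and \eqref{step} yield
\begin{gather}
L C^{j+1} = e \times C^j + b_j e , \label{chain} \\
L K^j = G^j + k \, v \times C^{j+1} - k b_{j+1} v . \label{LK}
\end{gather}
Applying $D_x$ to \eqref{chain}, we obtain \eqref{step} for $j+1$, with $G^{j+1} = e \times K^j + b_j' e$.

The chain \eqref{chain} has the form \eqref{seq}, and the only rotation invariant vector is zero. Consequently, $C^j$ and $b_j$ vanish for all large $j$. We also have $e \cdot L C^0 = 0$. Finally, by \eqref{b0}, \eqref{chain} and \eqref{LK}, the vector $Y = K^0 / k - \epsilon C^1$ satisfies
\begin{equation}
D_t Y = v \times ( Y + C^1 ) - ( b_1 + c' ) v - \epsilon b_0 e . \label{Y}
\end{equation}

To integrate \eqref{chain}, we use the standard polynomials $R_n$ in the variables $v_l$ which generate the nonlinear Schr\"{o}dinger hierarchy \cite{AKNS74}:
\begin{equation}
L R_n = e \times R_{n+1} , \qquad R_0 = e , \quad R_1 = v , \quad R_2 = v_1 \times e - \tfrac{1}{2} |v|^2 e . \label{R}
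\end{equation}
Let us recall their construction. The part of $R_{n+1}$ orthogonal to $e$ is $(L R_n) \times e$, and its $e$-component is fixed by $\sum_{i=0}^{n+1} R_i \cdot R_{n+1-i} = 0$. Applying $D_t$ to this sum, we get $e \cdot L R_{n+1} = 0$, because the other terms cancel in pairs. So the recursion can be continued. By induction, the terms of odd degree in $R_n$ are orthogonal to $e$, and the terms of even degree are parallel to $e$. For $n \ge 1$, there is no constant term, and the parts of degrees $1$ and $2$ are, in complex notation,
\begin{equation}
R_n^{[1]} = (- \mathrm{i})^{n-1} v_{n-1} , \qquad e \cdot R_n^{[2]} = - \frac{1}{2} \sum_{l+m=n-2} \mathrm{i}^l (- \mathrm{i})^m v_l^* v_m . \label{R12}
\end{equation}
We put $R_n = 0$ for $n<0$.

Assume for the moment that $b_j = 0$ for all $j \ge 2$. The relations \eqref{chain} and $e \cdot L C^0 = 0$ determine $C^j$ from $C^{j+1}$ up to a term $z_j e$ with $z_j \in \mathcal{I}$. Going down from large $j$, we find
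\begin{equation}
C^j = \sum_n z_n R_{n-j} + t \left( b_0 R_{1-j} + b_1 R_{2-j} \right) + \delta_{j0} b_1 \sigma , \label{Cj}
\end{equation}
where the sum is finite, and the vector $\sigma = v \times e + \rho e$ satisfies $D_x \sigma = s$ and $D_t \sigma = R_2$.

A polynomial in $t$, $\rho$, $v_l$, $s$ with coefficients in $\mathcal{I}$ vanishes on the covering only if all its coefficients vanish. Indeed, the lifts act on it as partial derivatives, which reduces the claim to polynomials $F (t, \rho)$. If $F = 0$, then $F_t - \frac{1}{2} |v|^2 F_\rho = 0$, so $F_t = F_\rho = 0$, and induction on the degree applies.

By \eqref{K} and \eqref{Cj}, the vector $Y$ is such a polynomial. It does not contain $s$, because $Y \in \mathcal{A}^3$. We assign the degrees $0$, $1$ and $2$ to $t$, $v_l$ and $\rho$, respectively, so that $D_t$ preserves the degree, and we compare the terms of equal degree in \eqref{Y}.

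In degrees $0$ and $1$, we have
\begin{gather}
D_t Y^{[0]} = - \epsilon b_0 e , \notag \\
D_t Y^{[1]} = v \times \bigl( Y^{[0]} + (b_0 t + z_1) e \bigr) - ( b_1 + c' ) v .
\end{gather}
If $Y^{[1]} \ne 0$, then $D_t Y^{[1]}$ contains some $v_l$ with $l \ge 1$, unlike the right-hand side. So $Y^{[1]} = 0$, whence $b_1 = - c'$ and $Y^{[0]} = - (b_0 t + z_1) e$. The first equation now gives $b_0 = \epsilon b_0$. In view of \eqref{b0}, this means that $b_0 = 0$, and that $c = 0$ if $\epsilon = -1$.

In degree $2$, we have $D_t Y^{[2]} = v \times (C^1)^{[1]}$. The right-hand side is parallel to $e$, and it equals $D_t (C^1)^{[2]}$ because $e \cdot L C^1 = 0$. Hence $Y^{[2]} = (C^1)^{[2]}$.

In degree $3$, we therefore have
\begin{equation}
D_t Y^{[3]} = 2 v \times \sum_{n \ge 3} z_n R_{n-1}^{[2]} .
\end{equation}
The coefficient of $\rho$ in $Y^{[3]}$ has degree $1$ and is annihilated by $D_t$, so it is zero. The right-hand side is then a total derivative of a polynomial in $t$ and $v_l$, and its variational derivative with respect to $v^*$ must vanish. By \eqref{R12}, this reads
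\begin{equation}
\sum_{n \ge 3} z_n (- \mathrm{i})^{n-3} \sum_{l+m=n-3} D_t^l ( v v_m ) = 0 .
\end{equation}
The inner sum is a nonzero polynomial with positive coefficients, and each of its monomials contains exactly $n-3$ derivatives. Consequently, $z_n = 0$ for $n \ge 3$, and $C^j = 0$ for $j \ge 3$.

Now we justify the assumption on $b_j$. Suppose that the largest index $J$ with $b_J \not\equiv 0$ is at least $2$, and restrict attention to the open set where $b_J \ne 0$. The same downward integration gives
\begin{equation}
C^j = \sum_n z_n R_{n-j} + \delta_{j,J+1} b_J t e , \qquad j \ge J+1 . \label{top}
\end{equation}
Choose a point and functions $h_1 , \dotsc , h_d \in \mathcal{I}$ whose $y$-gradients are independent at this point, with $d$ as large as possible. Elements of $\mathcal{I}$ are annihilated by $D_t$ and by all lifts, so each of them is a function of $x$ and $h = (h_1 , \dotsc , h_d)$ near the point. In particular, $D_x h = H (x,h)$. Let $\chi (x)$ be the solution of this ordinary differential system which passes through the chosen point. The submanifold $h = \chi (x)$ is tangent to $D_x$, $D_t$ and the lifts. It is a covering of rank $r-d$, on which $c$, $b_j$ and $z_n$ are functions of $x$ alone.

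Since \eqref{sys} does not contain $t$ explicitly, the substitution $t \mapsto t + \tau$, with a small constant $\tau \ne 0$, produces a second covering with a solution $\tilde{C}$ and a chain $\tilde{C}^j$. We join the two systems \eqref{cov} into one covering. By \eqref{lift}, its lifts act on the functions of either copy as before. The relations \eqref{split}--\eqref{Y} are linear, so they hold for the differences of the corresponding quantities, now with $c = 0$ and all $b_j = 0$. The case already treated gives $\tilde{C}^j = C^j$ for $j \ge 3$. But $\tilde{C}^{J+1} - C^{J+1} = \tau b_J e \ne 0$ by \eqref{top}. This contradiction proves the assumption.

We are left with
\begin{equation}
C = c s - c' ( t R_2 + \sigma ) + z_0 R_0 + z_1 R_1 + z_2 R_2 .
\end{equation}
The operator $\mathcal{N} C = L D_x C - (e \times C) \times s - k \, e \times C$ annihilates $s$, $R_0$, $R_1$ and $R_2$, and maps $t R_2 + \sigma$ to $k v$. It also satisfies $\mathcal{N} (z C) = z \mathcal{N} C + z' L C$ for $z \in \mathcal{I}$. Hence \eqref{det2} becomes
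\begin{equation}
- c'' L ( t R_2 + \sigma ) + e \times \left( z_0' R_1 + z_1' R_2 + z_2' R_3 \right) = (\epsilon - 1) k \, e \times C . \label{last}
\end{equation}

For $\epsilon = -1$, where $c = 0$, we conclude that the general solution of \eqref{det} is
\begin{equation}
C = \sum_{n=0}^{2} z_n R_n , \quad z_n \in \mathcal{I} , \quad z_2' = 0 , \quad z_1' = - 2 k z_2 , \quad z_0' = - 2 k z_1 . \label{cosym}
\end{equation}

For $\epsilon = 1$, the equation \eqref{last} gives $c'' = z_0' = z_1' = z_2' = 0$. Writing $c = c_0 + c_1 x$ and using $\delta v = e \times C$, we arrive at the following result. \emph{Every symmetry of the system \eqref{e3} with $k \ne 0$, local or depending on the variables of any covering, has the form}
\begin{equation}
\delta f = c_0 f_x + z_2 f_t + \mathrm{i} z_1 f + c_1 ( x f_x - t f_t - f ) , \label{sym}
\end{equation}
\emph{where the four real coefficients are annihilated by $D_x$ and $D_t$.}

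\section{Lax pairs} \label{s5}

Let us introduce the functions
\begin{gather}
p_0 = u , \qquad p_1 = 2 \, \mathrm{Im} ( f^* f_x ) , \qquad p_2 = - 2 u |f|^2 , \notag \\
q_0 = - 2 |f|^2 , \qquad q_1 = - 2 \, \mathrm{Im} ( f^* f_t ) , \qquad q_2 = 2 |f|^4 - 2 |f_t|^2 . \label{pq}
\end{gather}
Direct differentiation by means of \eqref{e3} gives
\begin{equation}
D_t p_n - D_x q_n = - 2 k q_{n-1} , \qquad n = 0, 1, 2 , \qquad q_{-1} = 0 . \label{bal}
\end{equation}
So we have three conservation laws $D_t \alpha_n = D_x \beta_n$, where
\begin{gather}
\alpha_0 = p_0 , \qquad \alpha_1 = p_1 - 2 k x p_0 , \qquad \alpha_2 = p_2 - 2 k x p_1 + 2 k^2 x^2 p_0 , \notag \\
\beta_0 = q_0 , \qquad \beta_1 = q_1 - 2 k x q_0 , \qquad \beta_2 = q_2 - 2 k x q_1 + 2 k^2 x^2 q_0 . \label{cl}
\end{gather}
In the vector notation, $p_0 = e \cdot s$, $p_1 = \frac{1}{2} v \cdot s$, $p_2 = - \frac{1}{2} |v|^2 e \cdot s$, and the terms of $q_1$ and $q_2$ which contain $v_1$ are $- \frac{1}{2} v_1 \cdot (e \times v)$ and $- \frac{1}{2} |v_1|^2$. Therefore
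\begin{equation}
\partial_s p_n + e \times \partial_{v_1} q_n = R_n , \qquad n = 0, 1, 2 . \label{pR}
\end{equation}

Now take any covering of \eqref{sys}. By \eqref{cosym}, its characteristic element is
\begin{equation}
C = \sum_{n=0}^{2} R_n Z_n , \quad D_x Z_2 = 0 , \quad D_x Z_1 = - 2 k Z_2 , \quad D_x Z_0 = - 2 k Z_1 . \label{CZ}
\end{equation}
The coefficients $Z_2$, $Z_1$ and $Z_0$ are read off successively from
\begin{equation}
\nabla_{v_1} C , \qquad \nabla_v ( C - R_2 Z_2 ) , \qquad C - R_2 Z_2 - R_1 Z_1 , \label{read}
\end{equation}
so they are vertical fields of the given covering. They commute with $D_t$ and with all lifts. By \eqref{theta}, they commute with $\Phi$ as well. Since $\Phi \times e = L C = \sum_n (e \times R_{n+1}) Z_n$, we have $\sum_n (e \times R_{n+1}) [ Z_m , Z_n ] = 0$. Applying $\nabla_{v_2}$, $\nabla_{v_1}$ and $\nabla_v$ in turn, we get $[ Z_m , Z_n ] = 0$.

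It follows from this, \eqref{bal} and \eqref{CZ} that the fields
\begin{equation}
\bar{D}_x = D_x - \sum_n p_n Z_n , \qquad \bar{D}_t = D_t - \sum_n q_n Z_n \label{Dbar}
\end{equation}
commute, so they define a new covering. By \eqref{lift}, its lifts $\bar{\nabla}$ coincide with the old ones, except that $\bar{\nabla}_v = \nabla_v - \sum_n (\partial_{v_1} q_n) Z_n$. By \eqref{theta} and \eqref{pR}, its characteristic element is
\begin{equation}
\bar{C} = C - \sum_n \left( \partial_s p_n + e \times \partial_{v_1} q_n \right) Z_n = 0 ,
\end{equation}
and hence $\bar{\Phi} = 0$ too. According to Section~\ref{s2}, all the lifts $\bar{\nabla}$ commute. Only finitely many of them differ from partial derivatives, so the Frobenius theorem provides new coordinates $y$ annihilated by all of them. By \eqref{theta}, the functions $\bar{D}_x y$ and $\bar{D}_t y$ then depend on $x$, $t$, $y$ only. A second application of the Frobenius theorem, in these variables, makes $\bar{D}_x y = \bar{D}_t y = 0$.

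The fields $Z_n$ commute with $\bar{D}_t$ and with all $\bar{\nabla}$, so their components now depend on $x$ and $y$ only. Integrating \eqref{CZ}, we get
\begin{equation}
Z_2 = W_2 , \qquad Z_1 = W_1 - 2 k x W_2 , \qquad Z_0 = W_0 - 2 k x W_1 + 2 k^2 x^2 W_2 ,
\end{equation}
with commuting fields $W_n (y)$. If the covering is linear in $y$, over $\mathbb{R}$ or $\mathbb{C}$, then all vertical fields in this construction are linear. Both Frobenius problems are then linear too, and the change of $y$ is a gauge transformation.

This gives our first main result. \emph{Near any point, every covering of the system \eqref{e3} with $k \ne 0$ is equivalent to}
\begin{equation}
y_x = \sum_{n=0}^{2} \alpha_n W_n (y) , \qquad y_t = \sum_{n=0}^{2} \beta_n W_n (y) , \qquad [ W_m , W_n ] = 0 . \label{main1}
\end{equation}
\emph{Every Lax pair is gauge equivalent to \eqref{main1} with $W_n (y) = M_n y$, where $M_0$, $M_1$, $M_2$ are commuting constant matrices.} Conversely, any three commuting fields define a covering \eqref{main1}. A Lax pair which involves finitely many nonlocal variables forms a covering together with the equations for these variables, so it also falls under \eqref{main1}.

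A conservation law $D_t \alpha = D_x \beta$ is the same thing as a scalar Lax pair $y_x = \alpha y$, $y_t = \beta y$, and gauge transformations add trivial conservation laws to it. Consequently, every local conservation law is a linear combination of the three laws \eqref{cl}, up to a trivial one. These three are independent, because their characteristic elements $R_0$, $R_1 - 2 k x R_0$ and $R_2 - 2 k x R_1 + 2 k^2 x^2 R_0$ are.

We now turn to the original equation \eqref{e1}, in the form \eqref{e2}. This is the system \eqref{sys} with $k$ replaced by $w$, and it has the additional jet variables $w_i = D_x^i w$, with $D_t w_i = 0$. For any covering of \eqref{e2}, the construction of $\nabla_{v_l}$, $\nabla_{s_m}$, $C$ and $\Phi$ in Section~\ref{s2} and the criteria for commutativity of the lifts remain valid, the variables $w_i$ being treated as parameters.

Take a point with $w \ne 0$, and substitute for $w$ a smooth function $w(x)$ whose derivatives have the values $w_i$ at this point. The change $\xi = \int w \, dx$, $\tilde{s} = s / w$ gives a covering of \eqref{sys} with $k=1$. We have $\partial_{\tilde{s}_i} = \sum_{m \ge i} \mu_{im} (x) \partial_{s_m}$, with $\mu_{00} = w$. By \eqref{theta}, the fields $\sum_m \mu_{im} \nabla_{s_m}$ satisfy the recursion \eqref{lift} with $D_\xi = w^{-1} D_x$, so they are the lifts of $\partial_{\tilde{s}_i}$. The lifts $\nabla_{v_l}$ do not change, and the new characteristic element is $w^{-1} \mu_{00} C = C$.

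Thus, wherever $w \ne 0$, the relations \eqref{CZ} hold with $w$ in place of $k$, and the fields $Z_n$ commute with each other, with $D_t$ and with the lifts. But \eqref{read} defines $Z_n$ as smooth fields on the whole covering. By continuity, all these identities hold at $w=0$ as well. We can therefore repeat the subtraction \eqref{Dbar} and the first Frobenius step. After that, $\bar{D}_x y$ and $\bar{D}_t y$ depend on $x$, $t$, $w_i$, $y$ only. Solving an ordinary differential system in $t$, we make $\bar{D}_t y = 0$. Then $V = \bar{D}_x y$ and $Z_n$ do not depend on $t$.

This gives our second main result. \emph{Near any point, every covering of the equation \eqref{e1} is equivalent to}
\begin{equation}
y_x = V + \sum_{n=0}^{2} p_n Z_n , \qquad y_t = \sum_{n=0}^{2} q_n Z_n , \qquad [ Z_m , Z_n ] = 0 , \label{main2}
\end{equation}
\emph{where the vertical fields $V$ and $Z_n$ depend only on $y, x, w, w_x, w_{xx}, \dotsc$, and the field $\mathcal{D} = \partial_x + \sum_i w_{i+1} \partial_{w_i} + V$ satisfies}
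\begin{equation}
[ \mathcal{D} , Z_2 ] = 0 , \qquad [ \mathcal{D} , Z_1 ] = - 2 w Z_2 , \qquad [ \mathcal{D} , Z_0 ] = - 2 w Z_1 . \label{main3}
\end{equation}
\emph{For a Lax pair, these fields are linear and the equivalence is a gauge transformation.} Conversely, any such fields define a covering, by \eqref{bal}.

For a scalar Lax pair, \eqref{main3} forces first $Z_2 = 0$ and then $Z_1 = 0$, because $w$ is not the total $x$-derivative of a function of $x$ and $w_i$. So the local conservation laws of \eqref{e1} are spanned, up to trivial ones, by $u_t + 2 (|f|^2)_x = 0$ and the evident laws $D_t F (x, w, w_x, \dotsc) = 0$. Note also that the components of $C$ commute in every covering of \eqref{e1}, whereas for the Lax pair of the reduction $k=0$ given in \cite{MH22} they are proportional to the three Pauli matrices. Hence that Lax pair is not the restriction to $w \equiv 0$ of any Lax pair of \eqref{e1}.

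\section{Solutions} \label{s6}

Let $f$ be a twice continuously differentiable solution of \eqref{e3} with $k=1$, defined on the whole plane. The case $n=1$ of \eqref{bal} reads
\begin{equation}
\bigl( \mathrm{Im} ( f^* f_x ) \bigr)_t + \bigl( \mathrm{Im} ( f^* f_t ) \bigr)_x = 2 |f|^2 . \label{div}
\end{equation}
For travelling waves, a Wronskian identity of this kind appears in \cite{N26}. We apply to \eqref{div} the flux argument usual in Liouville type theorems. Suppose that $|f_x|^2 + |f_t|^2 \le K^2$ everywhere, with a constant $K>0$, and let $m(R)$ be the integral of $|f|^2$ over the disk $x^2 + t^2 \le R^2$. The divergence theorem and the Cauchy--Schwarz inequality give
\begin{equation}
2 m \le K \oint_{x^2 + t^2 = R^2} |f| \le K \left( 2 \pi R \, \frac{dm}{dR} \right)^{1/2} .
\end{equation}
If $m (R_0) > 0$, it follows that
\begin{equation}
\frac{1}{m (R_0)} \ge \frac{1}{m (R_0)} - \frac{1}{m (R)} \ge \frac{2}{\pi K^2} \log \frac{R}{R_0}
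\end{equation}
for all $R > R_0$, which is impossible. Consequently, \emph{every solution of \eqref{e3} with $k=1$ on the whole plane, with bounded $f_x$ and $f_t$, has $f \equiv 0$.} Regular solitons, multi-solitons and breathers, on a zero or plane-wave background, have bounded first derivatives, so all of them are excluded.

For a travelling wave $f = \mathrm{e}^{\mathrm{i} (\mu x + \nu t)} F (a x + b t)$, $u = U (a x + b t)$, with real constants $a$, $b$, $\mu$, $\nu$, it is enough to assume that $F$ is bounded. If $ab \ne 0$, the system \eqref{e3} shows that $U$ and $a b F'' + \mathrm{i} (a \nu + b \mu) F'$ are bounded. After multiplication by a phase factor that removes the first derivative, $F$ and its second derivative are bounded. So the first derivative is bounded too, and $F \equiv 0$ by the result above. If $ab = 0$, then \eqref{div} becomes $(a \nu + b \mu) (|F|^2)' = 2 |F|^2$, and again $F \equiv 0$.

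Unbounded travelling waves do exist. For $f = A \xi \mathrm{e}^{\mathrm{i} \mu \xi^2}$, where $\xi = x + b t$ and the constants are real, we have $f_{xt} = b ( 6 \mathrm{i} \mu - 4 \mu^2 \xi^2 ) f$. The system \eqref{e3} with $k=1$ is satisfied if $6 b \mu = 1$ and $A^2 = 1/18$. This gives
\begin{equation}
f = \frac{x + b t}{3 \sqrt{2}} \exp \frac{\mathrm{i} (x + b t)^2}{6 b} , \qquad u = - \frac{(x + b t)^2}{9 b} , \qquad b \ne 0 . \label{sol1}
\end{equation}
Another family of solutions contains an arbitrary smooth real function $\phi (x)$:
\begin{equation}
f = \frac{x}{4} \exp \left( \frac{\mathrm{i} x t}{2} + \mathrm{i} \phi (x) \right) , \qquad u = - \frac{x t}{4} - \frac{x \phi' (x)}{2} . \label{sol2}
\end{equation}
Indeed, here $f_t = \frac{1}{2} \mathrm{i} x f$, whence $f_{xt} = (u + \mathrm{i}) f$, and $u_t = - x/4 = - 2 (|f|^2)_x$. Both families are smooth on the whole plane, so the growth conditions above cannot be dropped.

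\section{Conclusion} \label{s7}

We have proved the non-integrability of the equation \eqref{e1} in the sense of Lax pairs, with no restriction on the size of the matrices or on the order of derivatives.

Every covering of the reduction \eqref{e3} with $k=1$ has the form \eqref{main1}. It is solved by composing three commuting flows, whose times are the potentials of the conservation laws \eqref{cl}. Lax pairs made of conservation laws can be written for non-integrable equations too \cite{CN91}, and the reduction has no others.

Every covering of the equation \eqref{e1} has the form \eqref{main2}. Apart from three commuting fields, it contains only the field $V$, which depends on a solution through the time-independent function $w(x)$ alone. In any Lax pair, the $t$-equation is solved by a matrix exponential of the three integrals $\int q_n \, dt$, for every value of the spectral parameter. This establishes, in a precise form, the conjecture of \cite{S22} that no good Lax pair exists.

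The reduction with $k=1$ has exactly three independent local conservation laws. Its symmetries \eqref{sym}, including the nonlocal ones, are combinations of two translations, the phase rotation and one scaling.

The same reduction has no nonzero solution $f$ on the plane with bounded first derivatives, which proves the conjecture of \cite{S22} on multi-soliton solutions. The formulas \eqref{sol1} and \eqref{sol2} give the explicit solutions asked for there.

Our classification concerns coverings of finite rank, and the finiteness is used essentially in Section~\ref{s3}. Linear problems with infinitely many components are not covered by it.

\end{document}
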